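\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{ddd}[prop]{Definition}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Hi}{{\mathcal H}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Li}{{\mathcal L}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\gl}{{\mathfrak g}}
\newcommand{\ten}{\otimes}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Saturated and principal actions]{Saturated and principal actions of noncompact Lie groups on $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

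\begin{document}
\begin{abstract}
We compare the notions ``saturated'' and ``principal'' for proper actions of locally compact groups on $C^*$-algebras. They are known to agree for compact groups. We show that saturated actions are always principal, and that for a real or $p$-adic Lie group the converse holds precisely if all closed amenable subgroups are compact. Thus it fails for $\Z$ and $\R$, but holds for free Burnside groups of large odd exponent. For real Lie groups we also determine when principal actions are Galois. This yields principal actions that are not saturated for any choice of a dense subalgebra.
\end{abstract}

\maketitle

\section{Introduction}

If a locally compact group $G$ acts freely and properly on a locally compact space $X$, then $X \to X/G$ is a principal bundle in the sense of Cartan, and $C_0(X/G)$ is Morita equivalent to $C_0(X)\rtimes G$. For an action $\alpha$ on a $C^*$-algebra $\A$ each of these facts has been turned into a definition. Ellwood calls $\alpha$ principal if the functions $g \mapsto a\alpha_g(b)$ span a dense subspace of $C_0(G,\A)$ \cite{e}. Rieffel calls a proper action saturated if a canonical bimodule makes the generalized fixed point algebra Morita equivalent to the whole reduced crossed product \cite{ri}. The latter property is the one needed in index theory, since it carries indices in $K_*(\A\rtimes_r G)$ over to the noncommutative base space.

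Wahl proved that the two notions agree for compact Lie groups \cite[Prop.~9.8]{wa}. De Commer and Yamashita extended this to compact quantum groups, in particular to all compact groups \cite[Th.~1.1]{dy}. For noncompact groups, notions of properness have been compared in \cite{klq}, and it is known that Rieffel's construction depends on the choice of a dense subalgebra \cite{me}\cite{be}. We are not aware of a comparison of saturated and principal actions in this case. The aim of this paper is to determine the Lie groups for which Wahl's theorem is true. We allow any number of components, so that all discrete groups are included. The answer is (Theorem \ref{main}):

\medskip
{\it For a real or $p$-adic Lie group $G$, the notions ``saturated'' and ``principal'' agree for all proper actions of $G$ if and only if every closed amenable subgroup of $G$ is compact.}
\medskip

We now explain the individual steps and their relation to earlier work.

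Between the two notions there is a third one, an $L^2$-version of Ellwood's condition, which we call Galois. For every locally compact group, saturated actions are Galois and Galois actions are principal (\S \ref{proper}). As in \cite{wa}, the proof is a smoothing argument.

For the converse we have to find a compactly supported functional vanishing on a given proper ideal of $\A\rtimes_r G$. If $G$ has a compact open normal subgroup, we first find one that is supported in an amenable subgroup (\S \ref{ideals}). It follows that for all such groups saturation can be tested on amenable subgroups. The use of the Furstenberg boundary here goes back to \cite{kk}\cite{bkko}. For discrete groups and unital algebras closely related results are in \cite{bk}\cite{ks}. Our argument starts from an irreducible representation and needs no unit. A $p$-adic Lie group whose closed amenable subgroups are compact need not have a compact open normal subgroup, but it is a directed union of open subgroups that do. Such unions have been used by Suzuki in the study of $C^*$-simplicity \cite{su}. In \S \ref{compsupp} we prove a norm estimate that allows us to pass to the union.

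Every noncompact closed amenable subgroup gives rise to a principal action that is not saturated (\S \ref{induced}). This example rests on the choice of the dense subalgebra. The Galois condition involves no choice, so it is natural to ask when it follows from Ellwood's. For a real Lie group this happens if and only if every closed \emph{abelian} subgroup is compact (\S \ref{galois}, \S \ref{induced}, Theorem \ref{main2}). For all other real Lie groups we obtain principal actions that are not saturated for any choice of the subalgebra. The construction uses open subsets of a dual group, following the examples of Meyer \cite{me} and Buss--Echterhoff \cite{be}.

The condition on amenable subgroups is necessary for all locally compact groups. We do not prove that it is sufficient in this generality; the remaining case is described at the end of \S \ref{comparison}. Examples are collected in \S \ref{examples}.

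\section{Proper actions}
\label{proper}

In this section we recall the definitions and prove the implications that hold for all groups.

Let $G$ be a locally compact group with left Haar measure and modular function $\Delta$, and let $\alpha$ be a strongly continuous action of $G$ on a $C^*$-algebra $\A$. We write $\alpha(a)$ for the function $g\mapsto \alpha_g(a)$. Scalar products are linear in the second variable, and ideals are closed and two-sided unless stated otherwise. For the theorems of Stinespring and Arveson and for multiplicative domains we refer to \cite[\S 1.5, \S 1.6]{bo}.

On the Hilbert $\A$-module $L^2(G,\A)$ we let $a\in\A$ and $g\in G$ act by
$$(a\zeta)(t)=\alpha_t(a)\zeta(t) \ , \qquad (u_g\zeta)(t)=\Delta(g)^{1/2}\zeta(tg) \ .$$
A function $k \in L^1(G,\A)$ acts as $\int_G k(g)u_g~dg$, and the closure of these operators is $\B:=\A\rtimes_r G$. For an open subgroup $S$ let $\B_S$ be the closure of $C_c(S,\A)$ in $\B$. This algebra is $\A\rtimes_r S$, it contains an approximate unit of $\B$, and restriction of functions extends to a conditional expectation $E_S:\B\to\B_S$.

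Let $Z\subset G$ be open and closed. A bounded linear map on $\B$ is \emph{supported in $Z$} if it vanishes on all $k\in C_c(G,\A)$ with $k|_Z=0$. It then vanishes on all $k \in L^1(G,\A)$ with $k|_Z=0$.

\begin{ddd}
The action $\alpha$ is proper with respect to a dense invariant $*$-subalgebra $\A_0$ if for all $a,b\in\A_0$ the functions $a\alpha(b)$ and $k_{a,b}:=\Delta^{-1/2}a\alpha(b)$ are in $L^1(G,\A)$. We denote the closed span of the $k_{a,b}$ in $\B$ by $\I(\A_0)$.
\end{ddd}

For $a,b,c\in\A_0$ we have
\begin{align}
\label{rules}
k_{a,b}^*=k_{b^*,a^*} \ ,\qquad ck_{a,b}=k_{ca,b} \ ,\qquad u_gk_{a,b}=\Delta(g)^{1/2}k_{\alpha_g(a),b} \ ,
\end{align}
so $\I(\A_0)$ is an ideal. Rieffel imposes further conditions on $\A_0$, which serve to define the generalized fixed point algebra. By \cite[\S 2]{be} they can always be achieved by changing $\A_0$, without enlarging $\I(\A_0)$. Hence our results, including the counterexamples, also hold for the original definition.

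For $a,b\in\A_0$ the integrable function $F=a\alpha(b)$ is uniformly continuous in the sense that $\|F(gh)-F(g)\|\le\|a\|\,\|\alpha_h(b)-b\|$. Thus it vanishes at infinity. By density $a\alpha(b)\in C_0(G,\A)$ for all $a,b\in\A$ (compare \cite{klq}).

\begin{ddd}
Let $\alpha$ be proper with respect to $\A_0$. Then $\alpha$ is called
\begin{itemize}
\item saturated with respect to $\A_0$ if $\I(\A_0)=\B$,
\item Galois if those functions $\alpha(a)b$, $a,b\in\A$, for which $\int_G\|\alpha_g(a)b\|^2\,dg$ is finite span a dense subspace of $L^2(G,\A)$,
\item principal if the functions $a\alpha(b)$, $a,b\in\A$, span a dense subspace of $C_0(G,\A)$.
\end{itemize}
\end{ddd}

The last two conditions do not involve $\A_0$. In the last one we may replace $a\alpha(b)$ by $\alpha(a)b$, by taking adjoints. For compact $G$ and $\A_0=\A$ the first and the last condition are those of \cite{wa}.

For $\eta\in C_c(G)$ put $(T_\eta F)(g)=\int_G\eta(s)F(gs)~ds$. By the Cauchy--Schwarz inequality this defines a map $T_\eta:L^2(G,\A)\to C_0(G,\A)$ of norm at most $\|\eta\|_2$. Furthermore
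\begin{align}
\label{smooth}
T_\eta(\alpha(a)b)=\alpha(a_\eta)b \qquad\mbox{with } a_\eta=\int_G\eta(s)\alpha_s(a)~ds \ .
\end{align}

\begin{prop}
\label{easy}
Let $\alpha$ be proper with respect to $\A_0$.
\begin{enumerate}
\item If $\I(\A_0)$ acts nondegenerately on $L^2(G,\A)$, in particular if $\alpha$ is saturated, then $\alpha$ is Galois.
\item If $\alpha$ is Galois, then it is principal.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $a,b \in\A_0$ and $\zeta\in C_c(G,\A)$
$$(k_{a,b}\zeta)(t)=\alpha_t(a)\int_G\alpha_{ts}(b)\zeta(ts)~ds=\alpha_t(a)c \ ,$$
where $c=\int_G\alpha_s(b)\zeta(s)~ds$. The norm of this function is square integrable, since $k_{a,b}$ is integrable and the $u_g$ preserve $\int_G\|\zeta(t)\|^2\,dt$. By assumption these functions span a dense subspace.

(2) By eq.~\ref{smooth} the closed span of the functions $\alpha(a)b$ in $C_0(G,\A)$ contains the range of every $T_\eta$. If $F\in C_c(G,\A)$ and $\eta$ runs through an approximate identity, then $T_\eta F\to F$ uniformly.
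\end{proof}

Our tool for the converse is the following observation.

\begin{prop}
\label{obstr}
Let $\alpha$ be proper with respect to $\A_0$. Assume that a nonzero bounded functional $\phi$ on $\B$ vanishes on $\I(\A_0)$ and is supported in a compact open set $Z$. Then $\alpha$ is not principal.
\end{prop}

\begin{proof}
The functional $\Psi(F)=\phi(1_Z\Delta^{-1/2}F)$ is bounded on $C_0(G,\A)$. It is nonzero since $\Psi(\Delta^{1/2}k)=\phi(k)$ for $k\in C_c(G,\A)$. For $a,b\in\A_0$ we have $\Psi(a\alpha(b))=\phi(k_{a,b})=0$, and by continuity $\Psi(a\alpha(b))=0$ for all $a,b\in\A$.
\end{proof}

\section{Ideals and amenable subgroups}
\label{ideals}

In this section $G$ has a compact open normal subgroup $N$. In particular $G$ is unimodular.

We recall from \cite[\S 2]{bkko} that the Furstenberg boundary of a discrete group $\Gamma$ is a minimal compact $\Gamma$-space $X$ with the following properties:
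\begin{itemize}
\item the orbit closure of any probability measure on $X$ contains all point masses,
\item all point stabilizers are amenable,
\item amenable normal subgroups act trivially.
\end{itemize}

Let $\pi$ be an irreducible representation of $\B_N$ on a Hilbert space $\Hi$. Let $S$ be the set of $s\in G$ for which there is a unitary $v_s$ on $\Hi$ with
$$v_s\pi(y)v_s^*=\pi(u_syu_s^*) \qquad\mbox{for all } y\in\B_N \ .$$
This is a subgroup containing $N$, and $v_s$ is unique up to a scalar. By Schur's lemma, if $T \in B(\Hi)$ fulfills
\begin{align}
\label{schur}
T\pi(y)=\pi(u_gyu_g^*)T \qquad\mbox{for all } y\in\B_N \ ,
\end{align}
then $T=0$ for $g\notin S$ and $T\in\C v_g$ for $g\in S$.

Represent $\A$ faithfully on $\Hi_0$ and consider $\B$ as an algebra of operators on $\Li=L^2(G,\Hi_0)$. Let $\I$ be an ideal of $\B$ with $\pi(\I\cap\B_N)=0$. We denote by $\K$ the set of unital completely positive maps
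$$\Theta:B(\Li)\to B(\Hi) \qquad\mbox{with } \Theta|_{\B_N}=\pi \mbox{ and } \Theta(\I)=0 \ .$$
It is compact in the topology of pointwise weak convergence. It is nonempty: by Arveson's theorem we can extend $\pi$ from $\B_N/(\I\cap\B_N)$ to $\B/\I$, and then extend the resulting map from $\B$ to $B(\Li)$. A completely positive contraction that extends $\pi$ is automatically unital.

For $\Theta\in\K$ the algebra $\B_N$ lies in the multiplicative domain. Hence $\Theta(u_g)$ fulfills eq.~\ref{schur}. Every element of $C_c(G,\A)$ is a finite sum of elements $yu_g$ with $y\in C(N,\A)$. Thus $\Theta|_\B$ is supported in a subgroup $H\supset N$ if and only if $\Theta(u_g)=0$ for all $g\notin H$. The group $S$ acts on $\K$ by
$$(s\cdot\Theta)(T)=v_s\Theta(u_s^*Tu_s)v_s^* \ .$$

Let $X$ be the Furstenberg boundary of $S/N$. The stabilizer $S_x\subset S$ of $x\in X$ is an open amenable subgroup of $G$ containing $N$.

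\begin{prop}
\label{contract}
For $\Theta\in\K$ and $x\in X$ there is a net $(s_i)$ in $S$ such that $s_i\cdot\Theta$ converges to a map $\Theta'\in\K$ supported in $S_x$.
\end{prop}

\begin{proof}
Since $S/N$ acts freely on $G/N$, there is an $S$-equivariant map $q:G/N\to X$. Represent $f \in C(X)$ on $\Li$ by $(M_f\zeta)(t)=f(q(t^{-1}N))\zeta(t)$. Then $u_sM_fu_s^*=M_{sf}$ for $s\in S$, and $M_f$ commutes with $\B_N$. Thus $\Theta(M_f)$ commutes with $\pi(\B_N)$ and is a scalar. This defines a probability measure $\mu_\Theta$ on $X$, and $\mu_{s\cdot\Theta}=s\mu_\Theta$.

Choose $(s_i)$ with $s_i\mu_\Theta\to\delta_x$. After passing to a subnet $s_i\cdot\Theta$ converges to some $\Theta'\in\K$. Since $\Theta'(M_f)=f(x)$, the operators $M_f$ are in the multiplicative domain of $\Theta'$. For $g\in S$ we get
$$f(x)\Theta'(u_g)=\Theta'(u_gM_f)=\Theta'(M_{gf}u_g)=f(g^{-1}x)\Theta'(u_g) \ .$$
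Hence $\Theta'(u_g)=0$ unless $g\in S_x$.
\end{proof}

\begin{prop}
\label{detect}
Let $\alpha$ be proper with respect to $\A_0$. Then $\alpha$ is saturated with respect to $\A_0$ if and only if its restriction to every open amenable subgroup containing $N$ is saturated with respect to $\A_0$.
\end{prop}

\begin{proof}
Put $\I=\I(\A_0)$. The corresponding ideal for an open subgroup $H \supset N$ is the closure of $E_H(\I)$. If $\I=\B$, it equals $\B_H$. If $\I\neq\B$, then $\B_N\not\subset\I$, so there is an irreducible representation $\pi$ of $\B_N$ vanishing on $\I\cap\B_N$. The previous proposition gives $\Theta'\in\K$ supported in $H=S_x$. This map vanishes on $E_H(\I)$, but not on $\B_H$.
\end{proof}

\section{States with compact support}
\label{compsupp}

In this section we assume that every closed amenable subgroup of $G$ is compact. In the first two propositions $G$ is moreover compactly generated and has a compact open normal subgroup $N$. We keep the notation of \S \ref{ideals}.

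\begin{prop}
\label{truncate}
There is a compact subgroup $R$ with $N\subset R\subset S$ such that for any $\Theta\in\K$ there is $\Theta''\in\K$ with $\Theta''|_\B=\Theta\circ E_R$.
\end{prop}

\begin{proof}
The group $\Gamma=S/N$ is countable and the stabilizers $\Gamma_x$, $x\in X$, are finite. We first show that one of them is normal. By Baire's theorem there is a finite subgroup $F$ such that the closure of $\{x~|~\Gamma_x=F\}$ contains a nonempty open set $O$. Then $F$ fixes $O$ pointwise. By minimality $X=\gamma_1O\cup\dots\cup\gamma_mO$, so every stabilizer contains one of the groups $\gamma_jF\gamma_j^{-1}$. The conjugates of $F$ are stabilizers of order $|F|$, hence they all occur among these $m$ groups. By Dietzmann's lemma they generate a finite normal subgroup. This subgroup acts trivially on $X$, so it equals $F$. Choose $x$ with $\Gamma_x=F$ and let $R=S_x$. It is compact and normal in $S$.

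Let ${\mathcal W}$ be the linear span of the restrictions to $\B_R$ of the elements of $\K$. Such a restriction is determined by the operators $\Theta(u_r)\in\C v_r$, where $r$ runs through representatives of $R/N$. Hence ${\mathcal W}$ is finite dimensional. Since $R$ is normal, $S$ acts on ${\mathcal W}$, and it does so by isometries.

Let $(s_i)$ and $\Theta'$ be as in Prop.~\ref{contract}. After passing to a subnet the $s_i$ converge in $GL({\mathcal W})$ to some $\sigma$. Then $\Theta'|_{\B_R}=\sigma(\Theta|_{\B_R})$. The maps $s_i^{-1}\cdot\Theta'\in\K$ are supported in $R$, and their restrictions to $\B_R$ converge to $\Theta|_{\B_R}$. Any cluster point $\Theta''$ has the required property.
\end{proof}

\begin{prop}
\label{estimate}
Let $\I$ be an ideal of $\B$, let $L\supset N$ be a compact subgroup, and let $c\in\B_L$ be positive with $\|c+\I\|>1$. Then there are a compact subgroup $R\supset N$ and a state $\phi$ on $\B$ supported in $LRL$ with $\phi(\I)=0$ and $\phi(c)>1$.
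\end{prop}

\begin{proof}
Choose an irreducible representation $\rho$ of $\B_L$ with $\rho(\I\cap\B_L)=0$ and $\|\rho(c)\|>1$. By extending a vector state of $\rho$ to $\B/\I$ we obtain a representation $\tau$ of $\B$ with $\tau(\I)=0$ whose restriction to $\B_L$ contains $\rho$.

The finite group $L/N$ acts on the commutant $\rho(\B_N)'$, and only the scalars are fixed. The mean of a nonzero projection is therefore a scalar of size at least $|L/N|^{-1}$. So $\rho(\B_N)'$ has a minimal projection, and $\rho|_{\B_N}$ contains an irreducible representation $\pi$ on a subspace $\Hi$. Let $W$ be the inclusion of $\Hi$ into the space of $\rho$, and extend $W^*\tau(\cdot)W$ to $\Theta\in\K$. Take $R$ and $\Theta''$ from Prop.~\ref{truncate}, and let $(\tau'',W'')$ be the minimal Stinespring dilation of $\Theta''|_\B$. Since $\I$ is an ideal, $\tau''(\I)=0$.

Any $y\in\B_L$ can be written as $y=\sum_lu_ly_l$, where $l$ runs through representatives of $L/(L\cap R)$ and $y_l\in\B_{L\cap R}$. Then $E_R(y^*y)=\sum_ly_l^*y_l$, hence
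$$\|\tau''(y)W''v\|^2=\sum_l\|\rho(y_l)Wv\|^2 \qquad\mbox{for } v\in\Hi \ .$$
Thus $\tau''(y)W''=0$ implies $\rho(y)W=0$.

Let ${\mathcal N}$ be the closed span of $\tau''(\B_L)W''\Hi$. If $y \in \B_L$ acts as zero on ${\mathcal N}$, then $\rho(yy')W=0$ for all $y'\in\B_L$, so $\rho(y)=0$. Hence $\rho$ factors through the representation of $\B_L$ on ${\mathcal N}$, and there is a unit vector $\zeta\in{\mathcal N}$ with $\langle\zeta,\tau''(c)\zeta\rangle>1$. Let $\phi$ be the corresponding state of $\B$. If $k\in C_c(G,\A)$ vanishes on $LRL$, then $y^*ky'$ vanishes on $R$ for all $y,y'\in C(L,\A)$. This implies $\phi(k)=0$.
\end{proof}

Now we drop the assumption that $G$ is compactly generated and that $N$ exists.

\begin{prop}
\label{state}
Assume that every closed amenable subgroup of $G$ is compact and that every compactly generated open subgroup of $G$ has a compact open normal subgroup. Then every ideal $\I\neq\B$ is annihilated by a state supported in a compact open set.
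\end{prop}

\begin{proof}
Fix a compact open subgroup $L$. Since $\B_L\not\subset\I$, there is a positive $c\in\B_L$ with $\|c+\I\|>1$. Let $(G_i)$ be the directed family of compactly generated subgroups containing $L$, and let $N_i$ be a compact open normal subgroup of $G_i$. We apply Prop.~\ref{estimate} to $G_i$, the ideal $\I\cap\B_{G_i}$ and the subgroup $LN_i$. We get compact subgroups $R_i\supset N_i$ and states $\phi_i$ on $\B_{G_i}$ that vanish on $\I\cap\B_{G_i}$, fulfill $\phi_i(c)>1$ and are supported in $LN_iR_iLN_i=LR_iL$.

Choose an ultrafilter on the index set containing all tails; ``almost all'' refers to it. Let $\phi$ be the weak$^*$ limit of $\phi_i\circ E_{G_i}$. This is a positive functional with $\phi(c)\ge1$. It vanishes on each $\I\cap\B_{G_j}$. The union of the $\B_{G_j}$ is dense in $\B$, so the union of the $\I\cap\B_{G_j}$ is dense in $\I$. Hence $\phi(\I)=0$.

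Let $H$ be the set of $h\in G$ such that every neighbourhood of $h$ meets almost all $R_i$. It is a closed subgroup. If $h_1,\dots,h_m\in H\cap G_j$, then some $R_i$ meets all cosets $h_1N_j,\dots,h_mN_j$. These cosets thus lie in the image of $R_i\cap G_j$ in $G_j/N_j$, which is a finite group. So $H\cap G_j$ is an extension of a locally finite group by a compact normal subgroup, and it is amenable. Being the directed union of these open subgroups, $H$ is amenable, hence compact.

If $k\in C_c(G,\A)$ vanishes on $LHL$, then the compact set $L(\supp k)L$ is disjoint from $H$. It is therefore disjoint from almost all $R_i$, and $\phi(k)=0$. Thus $\phi$ is supported in the compact open set $LHL$. It remains to normalize $\phi$.
\end{proof}

\section{Galois actions}
\label{galois}

In this section $G$ is a real Lie group all of whose closed abelian subgroups are compact. We show that principal actions of $G$ are Galois.

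\begin{prop}
\label{noab}
The identity component $N$ of $G$ is compact, and $G/N$ has no infinite abelian subgroup.
\end{prop}

\begin{proof}
A noncompact connected Lie group contains a closed copy of $\R$, so $N$ is compact. Suppose that $P/N$ is an infinite abelian subgroup of $G/N$. It is a torsion group, since otherwise $G$ contains a discrete copy of $\Z$. The outer automorphism group of $N$ has a subgroup of finite index that embeds into some $GL_r(\Z)$, so its torsion subgroups are finite. Hence, if $C$ is the centralizer of $N$ in $P$, then $NC$ has finite index in $P$, and $C$ is not compact.

The center $Z$ of $N$ is open and central in $C$, and $C/Z$ is abelian. A maximal abelian subgroup $M$ of $C$ is closed and contains $Z$, so $M/Z$ is finite. The commutator induces an injection of $C/M$ into ${\rm Hom}(M/Z,Z)$. This group is finite because $Z$ is a compact abelian Lie group. Thus $C$ is compact, a contradiction.
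\end{proof}

\begin{prop}
\label{princgal}
Every principal proper action of $G$ is Galois.
\end{prop}

\begin{proof}
Let $\alpha$ be proper with respect to $\A_0$ and not Galois. Put $\I=\I(\A_0)$. Let $Y$ be the full Hilbert $\B_N$-module obtained by completing $\B$ with respect to $\langle b,b'\rangle=E_N(b^*b')$. If $\zeta\in L^2(G,\A)$ is supported in $N$, then $\|b\zeta\|\le\|b\|_Y\|\zeta\|$, and the vectors $b\zeta$ span a dense subspace of $L^2(G,\A)$. By Prop.~\ref{easy}(1) it follows that $\I$ acts degenerately on $Y$.

The closed span of $K(Y)\I$ is therefore a proper left ideal of $K(Y)$. By \cite[Th.~2.9.5]{d} it annihilates a nonzero vector in an irreducible representation of $K(Y)$. By Morita equivalence this representation lives on $Y\ten_\pi\Hi$ for an irreducible representation $\pi$ of $\B_N$. The representation $\tau$ of $\B$ on $Y\ten_\pi\Hi$, together with the canonical isometry $W:\Hi\to Y\ten_\pi\Hi$, is the minimal Stinespring dilation of $\pi\circ E_N$. Let $z$ be the projection onto the space of vectors annihilated by $\tau(\I)$. It is nonzero and lies in the center of $\tau(\B)''$. So
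$$\Theta(b)=W^*z\tau(b)W$$
defines a nonzero map on $\B$ that vanishes on $\I$.

Let $S$ and $v_s$ be as in \S \ref{ideals}, and put $T_g=W^*z\tau(u_g)W$. Then $\Theta(yu_g)=\pi(y)T_g$ for $y\in\B_N$, and $T_g$ fulfills eq.~\ref{schur}. Thus $T_g$ is a multiple of a unitary, and $T_g=0$ for $g\notin S$. The isometries $\tau(u_g)W$ have orthogonal ranges for different cosets of $N$. For a unit vector $v\in\Hi$ we get
$$\sum_{gN\in G/N}\|T_g\|^2=\sum_{gN \in G/N}\|(\tau(u_g)W)^*zWv\|^2\le1 \ .$$

For $s\in S$ the isometry $\tau(u_s)Wv_s^*$ also defines a minimal dilation of $\pi\circ E_N$. By uniqueness it equals $w_sW$ for a unitary $w_s\in\tau(\B)'$. Hence
$$v_sT_{s^{-1}gs}v_s^*=W^*w_s^*z\tau(u_g)w_sW=T_g \ .$$
So $gN\mapsto\|T_g\|$ is a square summable class function on $S/N$. It is supported in the subgroup $F$ of elements with finite conjugacy class.

The centralizer in $F$ of a finite subset of $F$ has finite index. If $F$ were infinite, we could choose inductively infinitely many commuting elements, contradicting Prop.~\ref{noab}. Thus $F$ is finite and $\Theta$ is supported in a compact open set. By Prop.~\ref{obstr}, applied to a nonzero matrix coefficient of $\Theta$, the action is not principal.
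\end{proof}

\section{Induced actions}
\label{induced}

In this section we construct the counterexamples.

Let $H$ be a closed subgroup of a locally compact group $G$, with modular function $\Delta_H$. Let $\E$ be the Hilbert $C_0(G/H)$-module obtained by completing $C_c(G)$ with respect to
$$\langle\xi,\eta\rangle(tH)=\int_H\overline{\xi(tk)}\eta(tk)~dk \ .$$
We write $\theta_{\xi,\eta}$ for the operator $\zeta\mapsto\xi\langle\eta,\zeta\rangle$. The group $G$ acts on $\E$ by $(g\xi)(t)=\xi(g^{-1}t)$ and on $K(\E)$ by $\alpha_g(\theta_{\xi,\eta})=\theta_{g\xi,g\eta}$. Thus
\begin{align}
\label{rankone}
\theta_{\xi,\eta}\,\alpha_g(\theta_{\xi',\eta'})=\theta_{\xi\langle\eta,g\xi'\rangle,\,g\eta'} \ .
\end{align}
The formula $(R_h\xi)(t)=\Delta_H(h)^{1/2}\xi(th)$ defines a unitary representation of $H$ on $\E$ that commutes with $G$. Restriction of functions to $H$ gives a representation $\pi$ of $K(\E)$ on $L^2(H)$ with $\pi(\theta_{\xi,\eta})=\theta_{\xi|_H,\eta|_H}$. Together with the left regular representation $U$ of $H$ it is covariant for $\alpha|_H$.

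\begin{prop}
\label{amenex}
Let $H$ be amenable and noncompact, and let $\A=K(\E)$. Then $\alpha$ is Galois, and there is a subalgebra $\A_0$ with respect to which $\alpha$ is proper, but not saturated.
\end{prop}

\begin{proof}
Let $\E_0$ be the span of the elements $\xi-R_h\xi$ with $\xi\in C_c(G)$ and $h\in H$. It is a $G$-invariant submodule. Since $H$ is noncompact, for any $\xi \in C_c(G)$ and $n$ there are $h_1,\dots,h_n \in H$ such that the $R_{h_i}\xi$ have disjoint supports. Their mean has norm $n^{-1/2}\|\xi\|$, so $\E_0$ is dense. The span $\A_0$ of the $\theta_{\xi,\eta}$ with $\xi,\eta\in\E_0$ is a dense invariant $*$-subalgebra. By eq.~\ref{rankone} the functions $k_{a,b}$, $a,b\in\A_0$, have compact support. Hence $\alpha$ is proper with respect to $\A_0$.

Pointwise multiplication defines a nondegenerate equivariant homomorphism $C_0(G)\to M(\A)$. For $f,f'\in C_c(G)$ and $a,b\in\A$ we have
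$$\alpha_g(af)f'b=\alpha_g(a)c(g,\cdot)b \qquad \mbox{with } c(g,t)=f(g^{-1}t)f'(t) \ .$$
These functions $c$ span a dense subspace of $C_c(G\times G)$ in the inductive limit topology. So the closed span in the definition of a Galois action contains all functions $g\mapsto\psi(g)\alpha_g(a)f'b$ with $\psi\in C_c(G)$. By a partition of unity argument it contains $C_c(G,\A)$. Thus $\alpha$ is Galois.

For $k\in C_c(G,\A)$ put
$$P(k)=\int_H\Delta(h)^{1/2}\Delta_H(h)^{-1/2}\pi(k(h))U_h~dh \ .$$
The representation induced from $(\pi,U)$ is given by left convolution on the Hausdorff completion of $C_c(G,\A)\odot L^2(H)$ with respect to $\langle f\ten v,f'\ten v'\rangle=\langle v,P(f^*f')v'\rangle$ \cite[Ch.~5]{wi}. Since $H$ is amenable, $(\pi,U)$ is weakly contained in a regular representation. Induction preserves weak containment and can be done in stages, so the induced representation factors through $\B$. It is nonzero. We show that it vanishes on $\I(\A_0)$.

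For $\zeta\in C_c(H)$ let $m(\zeta)=\int_H\Delta_H(h)^{-1/2}\zeta(h)~dh$. Changes of variables give $m((R_h\xi)|_H)=m(\xi|_H)$ and
$$\int_H\Delta_H(h)^{-1/2}\langle\zeta,U_h\zeta'\rangle~dh=\overline{m(\zeta)}\,m(\zeta') \ .$$
In particular $m(\xi|_H)=0$ for $\xi\in\E_0$. It follows that for $a,b\in\A_0$
$$P(k_{a,b})=\int_H\Delta_H(h)^{-1/2}\pi(a)U_h\pi(b)~dh=0 \ .$$
By eq.~\ref{rules} the span of the $k_{a,b}$ is invariant under left and right multiplication by $u_g$. Moreover $P(ckc')=\pi(c)P(k)\pi(c')$ for $c,c'\in\A$, and $P$ is continuous in the inductive limit topology. Integrating, we get $P(f^*k_{a,b}f')=0$ for all $f,f'\in C_c(G,\A)$. Hence $\I(\A_0)\neq\B$.
\end{proof}

For the second example we need a subgroup whose elements distort volumes only mildly.

\begin{prop}
\label{subgroup}
Let $G$ be a real Lie group with a noncompact closed abelian subgroup. Then $G$ has a countably infinite discrete abelian subgroup $H$ with $\Delta|_H=1$ for which one of the following holds:
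\begin{enumerate}
\item For all compact $C,C'\subset G$ the function $h\mapsto\vol(ChC')$ is bounded on $H$.
\item $H\cong\Z$, and these functions grow at most polynomially.
\end{enumerate}
\end{prop}

\begin{proof}
Assume first that the identity component $G_0$ is compact. Then $G$ is unimodular. A noncompact closed abelian subgroup is the product of a torus and an infinite discrete group. Let $H$ be a countably infinite subgroup of the latter. The set $ChC'$ meets a bounded number of cosets of $G_0$, so (1) holds.

Now let $G_0$ be noncompact, with Lie algebra $\gl$. If there is $V\in\gl$ with $\ad V$ nilpotent and nonzero, let $h=\exp V$. Then $\Ad(h^n)$ is a nonconstant polynomial in $n$ with determinant one, and $h$ generates a discrete copy of $\Z$. If there is no such $V$, then the nilradical of $\gl$ is central. It contains the commutator of $\gl$ with the radical, so the radical is nilpotent and hence central. A Levi factor contains no nonzero nilpotent element and is therefore compact. Thus $\Ad(G_0)$ is compact, and we let $h\in G_0$ be any generator of a discrete copy of $\Z$.

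In both cases $\Delta(h)=1$ and $\|\Ad(h^n)\|\le p(n)$ for a polynomial $p\ge1$. Let $O_\varepsilon$ be the image under $\exp$ of the closed $\varepsilon$-ball in $\gl$, and put $\varepsilon=p(n)^{-1}$. Then $h^nO_\varepsilon h^{-n}\subset O_1$. The set $C'$ is covered by at most ${\rm const}\cdot p(n)^{\dim G}$ sets $O_\varepsilon c$ with $c\in C'$. Each set $Ch^nO_\varepsilon c\subset CO_1h^nc$ has volume at most $\Delta(c)\vol(CO_1)$. This proves (2).
\end{proof}

\begin{prop}
\label{abelex}
A real Lie group with a noncompact closed abelian subgroup has a proper action that is principal, but not Galois.
\end{prop}

\begin{proof}
Take $H$ from the previous proposition, with the counting measure. Its dual $\hat H$ is an infinite compact metrizable group. Let $\Omega\subset\hat H$ be a dense open set of normalized Haar measure less than one, for example a union of small balls around a dense sequence. Let $\J$ be the set of $f\in\ell^1(H)$ for which $\hat f(\chi)=\sum_hf(h)\chi(h)$ has compact support in $\Omega$. In case (2) we also require $\hat f$ to be smooth. Then $\J$ is a translation invariant $*$-algebra under convolution, the functions $\hat f$ have no common zero in $\Omega$, and
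\begin{align}
\label{decay}
\sum_{h\in H}|f(h)|\vol(ChC')<\infty
\end{align}
for $f\in\J$ and compact $C,C' \subset G$.

Put $R(f)=\sum_hf(h)R_h$. Let $\F_0$ be the span of $R(\J)C_c(G)$ and let $\F$ be its closure in $\E$. Both are $G$-invariant submodules. Let $\A=K(\F)$ and let $\A_0$ be the span of the $\theta_{\xi,\eta}$ with $\xi,\eta\in\F_0$.

For $f,f'\in\J$ and $\xi,\eta\in C_c(G)$
\begin{align}
\label{coeff}
\langle R(f)\xi,gR(f')\eta\rangle=\sum_{h\in H}(f^**f')(h)\,\langle\xi,gR_h\eta\rangle \ .
\end{align}
The scalar product on the right is bounded by $\|\xi\|\,\|\eta\|$ and vanishes unless $g\in(\supp\xi)h(\supp\eta)^{-1}$. On these sets $\Delta^{-1/2}$ is bounded uniformly in $h$. By eqs.~\ref{rankone} and \ref{decay} the action is proper with respect to $\A_0$.

Next we show that it is principal. The span of the elements $f^**f'$ is dense in $c_0(H)$. Indeed, it is translation invariant. So if $\mu\in\ell^1(H)$ annihilates it, then $\sum_h\mu(h)\chi(h)^{-1}$ vanishes for $\chi \in \Omega$, hence by continuity for all $\chi\in\hat H$, and $\mu=0$.

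Let ${\mathcal C}$ be the uniformly closed span of the functions $(g,y)\mapsto\langle\xi,g\eta\rangle(y)$ on $G\times G/H$ with $\xi,\eta\in\F$. For $\xi,\eta\in C_c(G)$, $g\in G$ and $y\in G/H$
$$\sum_{h\in H}|\langle\xi,gR_h\eta\rangle(y)|\le\Big(\sup_t\sum_{k \in H}|\xi(tk)|\Big)\Big(\sup_t\sum_{k \in H}|\eta(tk)|\Big)<\infty \ .$$
Approximating $\delta_e$ in $c_0(H)$ and using eq.~\ref{coeff}, we see that ${\mathcal C}$ contains
$$(g,tH)\mapsto\sum_{k\in H}\overline{\xi(tk)}\eta(g^{-1}tk)$$
for all $\xi,\eta\in C_c(G)$. The functions $\overline{\xi(t)}\eta(g^{-1}t)$ span a dense subspace of $C_c(G\times G)$, and summation over $H$ is a continuous surjection onto $C_c(G\times G/H)$, all in the inductive limit topology. Thus ${\mathcal C}\supset C_0(G\times G/H)$. By eq.~\ref{rankone} the closed span of the functions $a\alpha(b)$ contains
$$g\mapsto\theta_{\xi c(g,\cdot),\,g\eta'}$$
for all $\xi,\eta'\in\F$ and $c\in C_0(G\times G/H)$. These functions span a $C_0(G)$-submodule of $C_0(G,\A)$ whose values at each point are dense in $\A$. Such a submodule is dense, so the action is principal.

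It remains to show that it is not Galois. Let $\Hi\neq0$ be the closure of the image of $\F$ in $\ell^2(H)$. As above, restriction to $H$ gives a covariant representation $(\pi,U)$ of $(\A,\alpha|_H)$ on $\Hi$. Since $H$ is abelian, $U_h^*=R_h$. By the definition of $\F$ we have $R_h=\int\chi(h)~dQ(\chi)$ on $\Hi$ with a spectral measure $Q$ concentrated on $\Omega$.

Fix a unit vector $v\in\Hi$ and a real function $\eta\in C_c(G)$ with $\|\eta\|_2=1$ whose left translates by $H$ have disjoint supports. For $F\in L^2(G,\A)$ and $h\in H$ let
$$c_F(h)=\langle U_hv,\pi((T_\eta F)(h))v\rangle=\langle h\eta\ten U_hv,\pi(F(\cdot))v\rangle_{L^2(G,\Hi)} \ .$$
The second expression shows that $c_F(h)=\int\chi(h)~d\mu_F(\chi)$ for a unique complex measure $\mu_F$ on $\hat H$ with $\|\mu_F\|\le\|F\|$. For $F=\alpha(a)b$ eq.~\ref{smooth} gives
$$c_F(h)=\langle\pi(a_\eta)^*v,R_h\pi(b)v\rangle \ ,$$
so $\mu_F$ is concentrated on $\Omega$. If the action were Galois, this would hold for all $F$. But for $F=\eta a$ with $\langle v,\pi(a)v\rangle=1$ we have $c_F=\delta_e$, and $\mu_F$ is the Haar measure.
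\end{proof}

\section{Comparison of the three notions}
\label{comparison}

In this section we combine the previous results.

\begin{thm}
\label{main}
Consider the following conditions on a locally compact group $G$.
\begin{enumerate}
\item Every closed amenable subgroup of $G$ is compact.
\item An action of $G$ that is proper with respect to $\A_0$ is saturated with respect to $\A_0$ if and only if it is principal.
\item An action of $G$ that is proper with respect to $\A_0$ is saturated with respect to $\A_0$ if and only if it is Galois.
\end{enumerate}
Always $(2)\Rightarrow(3)\Rightarrow(1)$. The three conditions are equivalent if $G$ is a real or $p$-adic Lie group. They are also equivalent if every compactly generated open subgroup of $G$ has a compact open normal subgroup.
\end{thm}

\begin{proof}
The implication $(2)\Rightarrow(3)$ follows from Prop.~\ref{easy}, and $(3)\Rightarrow(1)$ from Prop.~\ref{amenex}.

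Assume (1), and assume that every compactly generated open subgroup has a compact open normal subgroup. Saturated actions are principal by Prop.~\ref{easy}. If $\I(\A_0)\neq\B$, then by Prop.~\ref{state} and Prop.~\ref{obstr} the action is not principal. This proves (2).

For Lie groups the second assumption follows from (1). In the real case the identity component contains no closed copy of $\R$, so it is compact, and it is open and normal in every open subgroup. In the $p$-adic case every element lies in a compact subgroup and hence normalizes a compact open subgroup; that is, $G$ and its open subgroups are uniscalar. By a theorem of Gl\"ockner and Willis \cite{gw}, which rests on \cite{pa}, every compactly generated uniscalar $p$-adic Lie group has a compact open normal subgroup.
\end{proof}

\begin{thm}
\label{main2}
For a real Lie group $G$ the notions ``principal'' and ``Galois'' agree for all proper actions if and only if every closed abelian subgroup of $G$ is compact. If $G$ has a noncompact closed abelian subgroup, then it has a principal proper action that is not saturated with respect to any subalgebra.
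\end{thm}

\begin{proof}
Combine Prop.~\ref{easy}, Prop.~\ref{princgal} and Prop.~\ref{abelex}.
\end{proof}

Theorem \ref{main} leaves one case open: a locally compact group that fulfills (1) and has a compactly generated open subgroup without compact open normal subgroups. We do not know whether such a group exists. If it does not, then the three conditions are equivalent for all locally compact groups.

\section{Examples}
\label{examples}

\subsection{Amenable groups and connected Lie groups}

For an amenable locally compact group, and for a connected Lie group, the notions ``saturated'' and ``principal'' agree for all proper actions if and only if the group is compact. Within these classes the compactness assumption in \cite{wa}\cite{dy} is therefore optimal.

\subsection{The integers}

For $G=H=\Z$ the action of Prop.~\ref{abelex} is the inner action on $\A=K(L^2(\Omega))$ given by multiplication with the coordinate function of the circle. Here $\B\cong\A\ten C(\hat\Z)$, so $K_0(\B)\cong\Z$. For every admissible $\A_0$ the ideal $\I(\A_0)$ corresponds to a proper open subset of the circle, so its $K_0$-group vanishes. Each generalized fixed point algebra is Morita equivalent to such an ideal \cite{ri}. Hence the isomorphism $K_*(\A^\alpha)\cong K_*(\A\rtimes G)$, which is used in \cite{wa} for principal actions of compact groups, fails for this principal action, however $\A^\alpha$ is chosen.

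\subsection{Free groups}

A free group of rank at least two has principal actions that are never saturated, by Theorem \ref{main2}. Its amenable subgroups are cyclic. So by Prop.~\ref{detect} a proper action is saturated if and only if its restriction to every cyclic subgroup is saturated.

\subsection{Free Burnside groups}

Let $n\ge1003$ be odd. Every noncyclic subgroup of a free Burnside group $B(m,n)$ is nonamenable \cite{at}, and $B(m,n)$ is infinite for $m\ge2$. Hence principal proper actions of $B(m,n)$ are saturated, for every choice of $\A_0$. The same holds for nonamenable Tarski monsters, and for all Lie groups with compact identity component whose group of components is one of these groups.

\subsection{A $p$-adic example}

Let $\Gamma$ be the free Burnside group of odd exponent $n\ge1003$ on the set $Y=\bigsqcup_j\Z/p^j$. The group $\Z_p$ permutes the generators, and $G=\Gamma\rtimes\Z_p$ is a one-dimensional $p$-adic Lie group. It has no compact open normal subgroup: such a subgroup would contain some $0\neq z\in\Z_p$, and with it the infinitely many elements $(z\cdot y)y^{-1}$, $y\in Y$, of the discrete group $\Gamma$.

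Let $H \subset G$ be closed and amenable. By \cite{at} the group $H\cap\Gamma$ is locally cyclic of exponent dividing $n$, hence finite. If $H\cap\Z_p\neq0$, then this subgroup has finite index in $H$, and $H$ is compact. Otherwise let $h=(\gamma,z)\in H$. If $j$ is large, then $p^j\Z_p$ fixes $\gamma$ and its $\Z_p$-conjugates, so $h^{np^j}=(1,np^jz)$. Thus $z=0$, and $H\subset\Gamma$ is finite. Therefore ``saturated'' and ``principal'' agree for $G$, and the passage to the limit in Prop.~\ref{state} is needed to see this.

\end{document}
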